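\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[A global secant criterion]{A global secant criterion for cyclic feedback systems and applications to the Goodwin oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A Lyapunov function is constructed for cyclic systems of differential equations with negative feedback. It shows that the secant condition, a classical test of local stability, is a global criterion when the gain of each stage is bounded in any weighted metric. For the part metric, the threshold $1$ of the theory of sublinear monotone systems is replaced, in a negative loop of length $m$, by the optimal constant $\sec^m(\pi/m)$. As a consequence, a loop with Hill kinetics is globally asymptotically stable for all values of its parameters if and only if the product of its Hill exponents does not exceed this constant. In particular, the three-dimensional Goodwin model cannot oscillate when $p\le 8$. For the Goodwin model of any length and for symmetric repressilators, it is also proved that, when the degradation rates are equal, the equilibrium is globally asymptotically stable whenever it is not linearly unstable.
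\end{abstract}
\keywords{Cyclic feedback systems, sublinearity, part metric, secant condition, Goodwin oscillator, global stability.}
\maketitle

\section{Introduction}
The subject of this paper is the long-term behavior of the cyclic systems
\begin{equation}\label{eq:cyclic}
x_j'=F_j(x_{j-1},x_j)\,,\qquad j=1,\ldots,m\,,\qquad x_0:=x_m\,,
\end{equation}
where $m\ge3$ and each $F_j$ is strictly monotone in its first argument. The standard example is the model for the control of protein synthesis
\begin{equation}\label{eq:goodwin}
\begin{split}
x_1'&=h(x_m)-a_1\,x_1\,,\\
x_j'&=x_{j-1}-a_j\,x_j\,,\qquad 2\le j\le m\,,
\end{split}
\end{equation}
with positive degradation rates $a_j$. When $h$ increases the flow is monotone; see Selgrade~\cite{Selgrade}. Longo, Novo and Obaya~\cite{LNO} allow Carath\'eodory time dependence in this case. They obtain a unique attracting positive equilibrium when $h$ is sublinear and some further conditions hold, using that a monotone sublinear semiflow does not expand the part metric. For an autonomous increasing $h$, sublinearity means that the \emph{elasticity} $x\,|h'(x)|/h(x)$ is at most $1$. We ask how large the elasticity may be when the feedback is negative.
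\par\smallskip
With $h(x)=\alpha/(1+x^p)$, system~\eqref{eq:goodwin} is the oscillator of Goodwin~\cite{Goodwin}. Griffith~\cite{Griffith} observed that, for $m=3$, its equilibrium is locally stable for all values of the parameters when $p\le8$. For a general $m$, the work of Tyson and Othmer~\cite{TO} and Thron~\cite{Thron} shows that the equilibrium is locally stable if the loop gain at that point is smaller than
\[
S_m:=\sec^m(\pi/m)\,.
\]
This is the \emph{secant condition}, and it is sharp when the rates are equal. When the equilibrium is linearly unstable there are periodic orbits; see Hastings et al.~\cite{HTW} and Mallet-Paret and Smith~\cite{MPS}. These facts are usually summarized by saying that oscillations require $p>S_m$. However, they do not exclude a large limit cycle around a stable equilibrium. Two questions arise: whether the threshold $p=S_m$ is a global one, and whether local stability implies global stability. The second is the counterpart for~\eqref{eq:goodwin} of the conjectures of Wright and Smith on scalar delay equations, for which we refer to Liz et al.~\cite{LTT} and van den Berg and Jaquette~\cite{BJ}.
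\par\smallskip
Several sufficient conditions for global stability are known. Allwright~\cite{Allwright} gave a criterion which covers $p=1$ for all $m$. Other criteria and discussions of the problem can be found in~\cite{TO}, Sanchez~\cite{Sanchez} and Taghvafard et al.~\cite{TPC}. The closest result to ours is the nonlinear secant criterion of Arcak and Sontag~\cite{AS1,AS2}, based on sector conditions around the equilibrium. For~\eqref{eq:goodwin} it replaces the slope of $h$ at the equilibrium by the largest slope of a chord through that point. This number exceeds the first one unless the equilibrium is the inflection point of $h$, and it is unbounded as $\alpha\to\infty$. To our knowledge, none of the earlier results reaches the threshold $p=S_m$, even for $m=3$.
\par\smallskip
In this paper the first question is answered affirmatively for every $m$, and so is the second one when the rates are equal. The method is to compare the \emph{velocities} of consecutive components in suitable coordinates, rather than their distances to the equilibrium. Dissipation inequalities between velocities are known in control theory under the name of $\delta$-passivity; see Fox and Shamma~\cite{FS} and Schweidel and Arcak~\cite{SA}. The way in which we add them around the loop is that of Sontag~\cite{Sontag} and~\cite{AS1}. The new ingredients are a storage function which provides such an inequality for a general scalar stage, with no loss in the constant, and the choice of the coordinates.
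\par\smallskip
The paper is arranged in the following way. Section~\ref{sec:prelim} defines the gain of a stage with respect to a family of weights and collects two elementary lemmas. Section~\ref{sec:main} contains the main result, Theorem~\ref{thm:main}: if the product of the gains is smaller than $S_m$, then every relatively compact semiorbit of a negative loop~\eqref{eq:cyclic} converges to the unique equilibrium. The limit value $S_m$ is also admissible under a mild strictness condition.
\par\smallskip
In Section~\ref{sec:sublinear} the weights are those of the part metric. The hypothesis then becomes a version with exponents of the sublinearity condition of~\cite{LNO}, and the constant $S_m$ is shown to be optimal. We also check that the conclusion survives for Carath\'eodory coefficients with a weak constant limit, whereas periodic coefficients can destabilize any loop whose gain exceeds~$1$.
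\par\smallskip
Section~\ref{sec:applications} is devoted to biochemical circuits. Theorem~\ref{thm:hill} characterizes the loops with Hill kinetics which are globally stable for all parameter values. Theorem~\ref{thm:localglobal} shows that, for the Goodwin model and for symmetric repressilators, the secant condition at the equilibrium alone implies global stability. For equal rates this gives the exact region of global stability, including its boundary. For unequal rates the equilibrium remains locally stable for some loop gains above $S_m$, and the second question is not settled here in that range.

\section{Notation and preliminary results}\label{sec:prelim}
\subsection{Negative loops and their gains}
Let $I_1,\ldots,I_m$ be open intervals, $I_0:=I_m$ and $I:=I_1\times\cdots\times I_m$. We consider~\eqref{eq:cyclic} on $I$, with $F_j\in C^1(I_{j-1}\times I_j)$, and call its $j$-th equation the $j$-th \emph{stage}. The partial derivatives of $F_j$ are denoted by $\partial_1F_j$ and $\partial_2F_j$. A set is \emph{invariant} if it is a union of orbits defined on the whole of $\R$. We always assume that the feedback is negative:
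\begin{enumerate}[label=\upshape(\textbf{N}),leftmargin=27pt]
\item\label{N} there are $\delta_j\in\{-1,1\}$ with $\delta_1\cdots\delta_m=-1$ such that $\delta_j\,\partial_1F_j>0$ on $I_{j-1}\times I_j$ for $j=1,\ldots,m$.
\end{enumerate}

\begin{defn}[Gains]\label{def:gain}
Let $w_j\in C^1(I_j)$ be positive functions, called \emph{weights}, and put $w_0:=w_m$. The numbers $n_1,\ldots,n_m>0$ are \emph{gains} of~\eqref{eq:cyclic} for these weights if
\begin{enumerate}[label=\upshape(\textbf{G}),leftmargin=27pt]
\item\label{G} for each $j$ and each $(x,y)\in I_{j-1}\times I_j$,
\[
w_{j-1}(x)\,|\partial_1F_j(x,y)|\le n_j\,\big(w_j'(y)\,F_j(x,y)-w_j(y)\,\partial_2F_j(x,y)\big)\,.
\]
\end{enumerate}
The $j$-th stage is \emph{strict} if its inequality is strict whenever $x$ lies outside a finite set.
\end{defn}

The meaning of~\ref{G} is seen in the coordinates $z_j=\int dx_j/w_j(x_j)$, which range over open intervals $J_j$. With $z_0:=z_m$ and $J_0:=J_m$, the system becomes
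\begin{equation}\label{eq:z}
z_j'=f_j(z_{j-1},z_j)\,,\qquad f_j(z_{j-1},z_j):=\frac{F_j(x_{j-1},x_j)}{w_j(x_j)}\,.
\end{equation}
The functions $f_j$ are $C^1$, with
\[
\partial_1f_j=\frac{w_{j-1}}{w_j}\,\partial_1F_j\qquad\text{and}\qquad \partial_2f_j=\partial_2F_j-\frac{w_j'}{w_j}\,F_j\,.
\]
Therefore~\ref{N} and~\ref{G} say that
\begin{equation}\label{eq:ratio}
0<\delta_j\,\partial_1f_j\le -n_j\,\partial_2f_j\qquad\text{on } J_{j-1}\times J_j\,.
\end{equation}
At an equilibrium, the product of the ratios $|\partial_1f_j/\partial_2f_j|$ equals the \emph{loop gain} $\prod_j|\partial_1F_j/\partial_2F_j|$, whatever the weights are. Away from the equilibrium these ratios depend on the weights, and this is the freedom that we will use.

\subsection{Two auxiliary lemmas}
The first lemma is the linear algebra behind the secant condition, and it is well known (see~\cite{TO,AS1}). Note that $S_3=8$, $S_4=4$ and $S_6=64/27$.

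\begin{lem}\label{lem:secant}
\begin{itemize}[leftmargin=20pt]
\item[\rm(i)] If $\xi_0,\ldots,\xi_m\in\R$ and $\xi_0=-\xi_m$, then
\[
\sum_{j=1}^m\xi_{j-1}\,\xi_j\le\cos(\pi/m)\sum_{j=1}^m\xi_j^2\,.
\]
\item[\rm(ii)] Let $a,g>0$ and $k_1\cdots k_m=-g^m$. The eigenvalues with largest real part of the cyclic system $\eta_j'=a\,(k_j\,\eta_{j-1}-\eta_j)$ are $a\,(g\,e^{\pm i\pi/m}-1)$. Their real part has the sign of $g^m-S_m$.
\end{itemize}
\end{lem}
\begin{proof}
The map $(\xi_1,\ldots,\xi_m)\mapsto(-\xi_m,\xi_1,\ldots,\xi_{m-1})$ is orthogonal, and its $m$-th power is minus the identity. Its eigenvalues are thus $m$-th roots of $-1$, and those of its symmetric part are at most $\cos(\pi/m)$. This gives (i). In (ii) the characteristic equation is $(1+\lambda/a)^m=-g^m$.
\end{proof}

The second lemma provides compactness for the systems
\begin{equation}\label{eq:production}
x_j'=\beta_j(t)\,h_j(x_{j-1})-a_j(t)\,x_j\,,\qquad j=1,\ldots,m\,,
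\end{equation}
on $(0,\infty)^m$, under the assumption
\begin{enumerate}[label=\upshape(\textbf{H}),leftmargin=27pt]
\item\label{H} the functions $h_j\colon(0,\infty)\to(0,\infty)$ are $C^1$ with nonvanishing derivative, an odd number of them decrease, and at least one of them is bounded.
\end{enumerate}

\begin{lem}\label{lem:bounded}
Assume~\ref{H}, and let $a_j$ and $\beta_j$ be measurable functions with values in $[1/C,C]$ for some $C\ge1$. Then every solution of~\eqref{eq:production} with $x(0)\in(0,\infty)^m$ exists for $t\ge0$ and remains in a compact subset of $(0,\infty)^m$.
\end{lem}
\begin{proof}
We work on the maximal forward interval of existence. If $h_j(x_{j-1}(t))\le A$ there, then $x_j(t)\le\max\{x_j(0),C^2A\}$. If $h_j(x_{j-1}(t))\ge A>0$, then $x_j(t)\ge\min\{x_j(0),A/C^2\}$. Hence an upper bound, or a positive lower bound, for $x_{j-1}$ gives a bound for $x_j$. The new bound is of the same kind if $h_j$ increases and of the opposite kind if $h_j$ decreases.

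Start with the upper bound for $x_i$ given by a bounded $h_i$. After one turn around the loop we get a positive lower bound for $x_i$. After two turns every component has bounds of both kinds.
\end{proof}

An equilibrium of a system on $(0,\infty)^m$ is called \emph{globally asymptotically stable} if it is Lyapunov stable and attracts every solution starting in $(0,\infty)^m$.

\section{Cyclic systems with negative feedback}\label{sec:main}
In this section we assume~\ref{N} and~\ref{G} and work with system~\eqref{eq:z}. We first describe the set on which the Lyapunov function will be defined. Let
\[
U_j:=\{y\in J_j\mid f_j(r,y)=0\text{ for some } r\in J_{j-1}\}\,,\qquad U:=U_1\times\cdots\times U_m\,.
\]

\begin{lem}\label{lem:U}
\begin{itemize}[leftmargin=22pt,itemsep=2pt]
\item[\rm(i)] Each $U_j$ is an open interval, possibly empty. For $y\in U_j$ the zero $r=\zeta_j(y)$ of $f_j(\cdot,y)$ is unique, $\zeta_j$ is $C^1$, and $\delta_j\,\zeta_j'>0$.
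\item[\rm(ii)] Every compact invariant set of~\eqref{eq:z} is contained in $U$.
\item[\rm(iii)] There is at most one equilibrium.
\end{itemize}
\end{lem}
\begin{proof}
(i) Uniqueness follows from~\eqref{eq:ratio}. By the implicit function theorem, $U_j$ is open and $\zeta_j$ is $C^1$, and $\zeta_j'=-\partial_2f_j/\partial_1f_j$ has sign $\delta_j$. Let $y_1<y<y_2$ with $y_1,y_2\in U_j$. Since $\partial_2f_j<0$, we have $f_j(\zeta_j(y_1),y)<0<f_j(\zeta_j(y_2),y)$, so that $y\in U_j$.

(ii) Let $K$ be nonempty, compact and invariant. At a point of $K$ where $z_j$ is largest or smallest, the solution through that point satisfies $z_j'=0$. Hence both extreme values of $z_j$ on $K$ belong to $U_j$, and so do the intermediate ones.

(iii) An equilibrium satisfies $z_{j-1}=\zeta_j(z_j)$ for all $j$. For two equilibria $z$ and $\widetilde z$, (i) gives $\sgn(z_{j-1}-\widetilde z_{j-1})=\delta_j\sgn(z_j-\widetilde z_j)$ for all $j$. Since $\delta_1\cdots\delta_m=-1$, all these signs vanish.
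\end{proof}

To each stage we attach the $C^1$ function
\begin{equation}\label{eq:H}
H_j(r,y):=\delta_j\int_{\zeta_j(y)}^{r}f_j(s,y)\,ds\,,\qquad (r,y)\in J_{j-1}\times U_j\,.
\end{equation}
The next result is the key estimate of the paper.

\begin{prop}\label{prop:storage}
\begin{itemize}[leftmargin=20pt,itemsep=2pt]
\item[\rm(i)] $H_j\ge0$, and $H_j(r,y)=0$ if and only if $f_j(r,y)=0$.
\item[\rm(ii)] Let $z(t)$ be a solution of~\eqref{eq:z} in $U$, and put $v_j:=z_j'$. Then
\begin{equation}\label{eq:dissipation}
\frac{d}{dt}\,H_j(z_{j-1},z_j)\le\delta_j\,v_{j-1}\,v_j-\frac{v_j^2}{n_j}\,.
\end{equation}
If the $j$-th stage is strict, the inequality is strict whenever $v_j\ne0$.
\end{itemize}
\end{prop}
\begin{proof}
By~\eqref{eq:ratio}, $\delta_j\,f_j(s,y)$ has the sign of $s-\zeta_j(y)$. This proves (i).

For (ii), write $r=z_{j-1}(t)$, $y=z_j(t)$ and $\zeta=\zeta_j(y)$, so that $v_j=f_j(r,y)$. The integrand of~\eqref{eq:H} vanishes at the lower limit, and hence
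\[
\frac{d}{dt}\,H_j=\delta_j\,v_j\,v_{j-1}+\delta_j\,v_j\int_\zeta^r\partial_2f_j(s,y)\,ds\,.
\]
Let $\Lambda$ be the interval with endpoints $\zeta$ and $r$. The number $\delta_j v_j$ has the sign of $r-\zeta$. Moreover, $\int_\Lambda|\partial_1f_j(s,y)|\,ds=|f_j(r,y)-f_j(\zeta,y)|=|v_j|$. Using~\eqref{eq:ratio}, the last term above equals
\[
|v_j|\int_\Lambda\partial_2f_j(s,y)\,ds\le-\frac{|v_j|}{n_j}\int_\Lambda|\partial_1f_j(s,y)|\,ds=-\frac{v_j^2}{n_j}\,.
\]
If $v_j\neq0$, then $\Lambda$ has positive length, and the inequality is strict for a strict stage.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Assume that~\eqref{eq:cyclic} satisfies~\ref{N} and~\ref{G}, and that
\begin{equation}\label{eq:secant}
n_1\cdots n_m\le\sec^m(\pi/m)\,.
\end{equation}
In the case of equality, assume also that some stage is strict. Then
\begin{itemize}[leftmargin=22pt,itemsep=2pt]
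\item[\rm(i)] every nonempty compact invariant subset of $I$ reduces to an equilibrium, which is the only one;
\item[\rm(ii)] every solution whose positive semiorbit has compact closure in $I$ converges to this equilibrium;
\item[\rm(iii)] the equilibrium, if it exists, is asymptotically stable.
\end{itemize}
\end{thm}
\begin{proof}
Put $g:=(n_1\cdots n_m)^{1/m}$, so that $g\cos(\pi/m)\le1$. Define $d_0:=1$ and $d_j:=\delta_j\,g\,d_{j-1}/n_j$ for $j=1,\ldots,m$. Then $d_m=-1$ by~\ref{N}. On $U$ we consider
\[
V(z):=\sum_{j=1}^m n_j\,d_j^2\,H_j(z_{j-1},z_j)\,.
\]
By Proposition~\ref{prop:storage}(i), $V\ge0$, and $V$ vanishes exactly at the equilibria.

Along a solution in $U$, let $\xi_j:=d_j\,v_j$ for $j=0,\ldots,m$. Since $v_0=v_m$, we have $\xi_0=-\xi_m$. From $n_j\,\delta_j\,d_j=g\,d_{j-1}$, inequality~\eqref{eq:dissipation} and Lemma~\ref{lem:secant}(i) we obtain
\begin{equation}\label{eq:Vdot}
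\frac{d}{dt}\,V\le g\sum_{j=1}^m\xi_{j-1}\,\xi_j-\sum_{j=1}^m\xi_j^2\le-\big(1-g\cos(\pi/m)\big)\sum_{j=1}^m\xi_j^2\le0\,.
\end{equation}

We claim that a solution in $U$ along which $V$ is constant is an equilibrium. If~\eqref{eq:secant} is strict, this follows from~\eqref{eq:Vdot}. Otherwise some stage $i$ is strict. All the inequalities~\eqref{eq:dissipation} must be equalities, and so $v_i\equiv0$. Then $z_i$ is constant, and hence so is $z_{i-1}=\zeta_i(z_i)$. Going backwards around the loop we find that all the components are constant, as claimed.

(i) Let $z(t)$, $t\in\R$, be a solution in a compact invariant set $K$. By Lemma~\ref{lem:U}(ii), $K\subset U$. The function $V(z(t))$ is bounded and nonincreasing, so it has a limit $\ell$ as $t\to-\infty$. The $\alpha$-limit set of the solution is a nonempty invariant subset of $K$ on which $V=\ell$. By the claim it consists of equilibria, and thus $\ell=0$. Therefore $0\le V(z(t))\le\ell=0$, and $z(t)$ is an equilibrium. Uniqueness is Lemma~\ref{lem:U}(iii).

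(ii) Apply (i) to the $\omega$-limit set.

(iii) The open set $U$ contains the equilibrium. On $U$ the function $V$ vanishes only at that point, is positive elsewhere, and does not increase along solutions. This gives Lyapunov stability. Solutions starting nearby then stay in a compact set, and they converge by (ii).
\end{proof}

\section{Sublinear cyclic systems}\label{sec:sublinear}
\subsection{The optimal threshold}
In this section $I=(0,\infty)^m$ and all the weights are $w_j(x)=x$. Thus $z_j=\log x_j$, and the distance in this coordinate is the part metric of $(0,\infty)$. Condition~\ref{G} reads
\begin{equation}\label{eq:Glog}
x\,|\partial_1F_j(x,y)|\le n_j\,\big(F_j(x,y)-y\,\partial_2F_j(x,y)\big)\,.
\end{equation}

\begin{defn}
The $j$-th stage is \emph{sublinear of order} $n_j>0$ if
\begin{enumerate}[label=\upshape(\textbf{S}),leftmargin=27pt]
\item\label{S} $F_j(\lambda^{\delta_j}x,\lambda^{n_j}y)\ge\lambda^{n_j}F_j(x,y)$ for all $x,y>0$ and $\lambda\in(0,1]$.
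\end{enumerate}
\end{defn}
For $\delta_j=n_j=1$ this is the sublinearity condition used in~\cite{LNO}.

\begin{thm}\label{thm:sublinear}
Let $n_1,\ldots,n_m>0$, and fix signs with $\delta_1\cdots\delta_m=-1$.
\begin{itemize}[leftmargin=20pt,itemsep=2pt]
\item[\rm(i)] If $n_1\cdots n_m<S_m$, the conclusions of Theorem~\ref{thm:main} hold for every system on $(0,\infty)^m$ satisfying~\ref{N} and~\ref{S}.
\item[\rm(ii)] If $n_1\cdots n_m\ge S_m$, some system satisfying~\ref{N} and~\ref{S} has nonconstant periodic solutions.
\end{itemize}
\end{thm}
\begin{proof}
(i) The function $\lambda\mapsto F_j(\lambda^{\delta_j}x,\lambda^{n_j}y)-\lambda^{n_j}F_j(x,y)$ is nonnegative on $(0,1]$ and vanishes at $1$. Its derivative at $1$ is therefore nonpositive, which is~\eqref{eq:Glog}.

(ii) Choose $0<k_j\le n_j$ with $k_1\cdots k_m=S_m$, and let $F_j(x,y):=y\,(\delta_jk_j\log x-\log y)$. Then~\ref{N} holds, and so does~\ref{S}, because
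\[
F_j(\lambda^{\delta_j}x,\lambda^{n_j}y)=\lambda^{n_j}\big(F_j(x,y)+y\,(k_j-n_j)\log\lambda\big)\,.
\]
In logarithmic coordinates the system is $z_j'=\delta_jk_j\,z_{j-1}-z_j$. By Lemma~\ref{lem:secant}(ii) it has the eigenvalues $\pm i\tan(\pi/m)$.
\end{proof}

We turn to the systems
\begin{equation}\label{eq:autonomous}
x_j'=h_j(x_{j-1})-a_j\,x_j\,,\qquad j=1,\ldots,m\,,
\end{equation}
with constant rates $a_j>0$. Denote by $e_j(x):=x\,|h_j'(x)|/h_j(x)$ the elasticity of $h_j$. The bound $e_j\le n_j$ says that $h_j$ is $n_j$-Lipschitz for the part metric.

\begin{thm}\label{thm:elasticity}
Assume~\ref{H}, and that $e_j\le n_j$ on $(0,\infty)$ for each $j$, where $n_1\cdots n_m\le S_m$. In the case of equality, assume also that $e_i<n_i$ on $(0,\infty)$ for some $i$. Then, for every choice of the rates, system~\eqref{eq:autonomous} has a globally asymptotically stable equilibrium, and it has no other nonempty compact invariant set in $(0,\infty)^m$.
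\end{thm}
\begin{proof}
Here $F_j(x,y)-y\,\partial_2F_j(x,y)=h_j(x)$, so~\eqref{eq:Glog} is the inequality $e_j\le n_j$. The result follows from Lemma~\ref{lem:bounded} and Theorem~\ref{thm:main}.
\end{proof}

\begin{rmk}
If $h_j$ is a power function, then $H_j$ is a multiple of $\rho_j-1-\log\rho_j$, where $\rho_j=h_j(x_{j-1})/(a_jx_j)$. So for a loop of power functions, $V$ is the classical function of Volterra in the ratios of production to degradation.

Theorem~\ref{thm:main} also covers stages with substrate depletion and superlinear degradation. Let $F_j(x,y)=h_j(x)\,q_j(y)-g_j(y)$, where $q_j>0$ is nonincreasing and $g_j(y)/y$ is nondecreasing. Then $F_j-y\,\partial_2F_j\ge h_j\,q_j$, and~\eqref{eq:Glog} again follows from $e_j\le n_j$.
\end{rmk}

\subsection{Carath\'eodory coefficients}
The results of~\cite{LNO} allow a general time dependence. The next proposition shows that the passage from $1$ to $S_m$ is compatible with coefficients which are asymptotically constant in a weak sense, but not with arbitrary ones.

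\begin{prop}\label{prop:caratheodory}
Assume~\ref{H}.
\begin{itemize}[leftmargin=20pt,itemsep=2pt]
\item[\rm(i)] Let the $h_j$ be as in Theorem~\ref{thm:elasticity}, and the coefficients of~\eqref{eq:production} as in Lemma~\ref{lem:bounded}. Suppose that for each coefficient $c$ there is a constant $c^\infty$ with $\lim_{t\to\infty}\int_t^{t+s}c(r)\,dr=s\,c^\infty$ for all $s>0$. Then every positive solution converges to the equilibrium of the system with coefficients $a_j^\infty$, $\beta_j^\infty$.
\item[\rm(ii)] Suppose that $x_j^*=h_j(x_{j-1}^*)$ for all $j$ and that $\prod_j|h_j'(x_{j-1}^*)|>1$. Then there are positive, periodic and piecewise constant coefficients $a_j=\beta_j$ for which $x^*$ is an unstable solution of~\eqref{eq:production}.
\end{itemize}
\end{prop}
\begin{proof}
(i) Let $t_k\to\infty$. By Lemma~\ref{lem:bounded}, the functions $x(t_k+\cdot)$ are uniformly Lipschitz and take values in a compact subset of $(0,\infty)^m$. A subsequence converges locally uniformly on $\R$ to a function $y$. The translates of each coefficient are bounded and converge weakly to $c^\infty$ on bounded intervals. Passing to the limit in the integral equation, we see that $y$ solves the limit system. The closure of its range is compact and invariant, so $y$ is the equilibrium by Theorem~\ref{thm:elasticity}. Since $(t_k)$ is arbitrary, (i) follows.

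(ii) Put $k_j:=h_j'(x_{j-1}^*)$. Let $B_j$ be the matrix for which $B_j\eta$ has $j$-th component $k_j\eta_{j-1}-\eta_j$ and all other components zero. Since $B_j^2=-B_j$, we have $e^{tB_j}=\mathrm{Id}+(1-e^{-t})B_j$. Define coefficients of period $m$ by taking, on $[j-1,j)$, $a_j=A$ and $a_i=1/A$ for $i\neq j$.

As $A\to\infty$, the monodromy matrix of the linearization at $x^*$ tends to the product $(\mathrm{Id}+B_m)\cdots(\mathrm{Id}+B_1)$. The image of $\eta$ under this product depends only on $\eta_m$, and its last component is $k_1\cdots k_m\,\eta_m$. Thus $k_1\cdots k_m$ is an eigenvalue of the limit. For large $A$ there is therefore a Floquet multiplier outside the closed unit disk.
\end{proof}

\section{Applications to biochemical circuits}\label{sec:applications}
\subsection{Loops with Hill kinetics}
We say that~\eqref{eq:autonomous} has \emph{Hill kinetics} if each $h_j$ has one of the forms
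\[
\beta_j\,x\,,\qquad \frac{\beta_j\,x^{p_j}}{K_j^{p_j}+x^{p_j}}\,,\qquad \frac{\beta_j\,K_j^{p_j}}{K_j^{p_j}+x^{p_j}}\,,
\]
with $\beta_j,K_j,p_j>0$, and an odd number of them have the third form. These forms describe linear production, activation and repression. For a linear stage we put $p_j:=1$.

\begin{thm}\label{thm:hill}
Fix the form and the exponent $p_j$ of each stage. The following statements are equivalent:
\begin{itemize}[leftmargin=22pt,itemsep=2pt]
\item[\rm(a)] for all positive values of $a_j$, $\beta_j$ and $K_j$, system~\eqref{eq:autonomous} has a globally asymptotically stable equilibrium;
\item[\rm(b)] $p_1\cdots p_m\le\sec^m(\pi/m)$.
\end{itemize}
\end{thm}
\begin{proof}
The elasticities of the three forms are, respectively,
\[
1\,,\qquad \frac{p_j\,K_j^{p_j}}{K_j^{p_j}+x^{p_j}}\,,\qquad \frac{p_j\,x^{p_j}}{K_j^{p_j}+x^{p_j}}\,.
\]
(b)$\Rightarrow$(a) We have $e_j\le p_j$ for all $j$. There is at least one repression, and for it $h_j$ is bounded and $e_j<p_j$. So Theorem~\ref{thm:elasticity} applies.

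(a)$\Rightarrow$(b) Suppose that $p_1\cdots p_m>S_m$. Take $K_j$ large for the activations and small for the repressions, so that $e_1(1)\cdots e_m(1)>S_m$. Choose $a_j=1$, and $\beta_j$ with $h_j(1)=1$. Then $(1,\ldots,1)$ is an equilibrium and $|h_j'(1)|=e_j(1)$. By Lemma~\ref{lem:secant}(ii) it is unstable, so (a) fails.
\end{proof}

\subsection{Local and global stability for the Goodwin model and repressilators}
We now consider
\begin{equation}\label{eq:ring}
x_j'=a_j\,\big(h_j(x_{j-1})-x_j\big)\,,\qquad j=1,\ldots,m\,,
\end{equation}
with $a_j>0$. An odd number $k$ of the functions $h_j$ coincide with
\[
h(x)=\alpha_0+\frac{\alpha}{1+x^p}\,,\qquad \alpha_0\ge0\,,\quad\alpha>0\,,\quad p\ge1\,,
\]
and the remaining ones are the identity. If $x^*$ is the positive fixed point of $h$, then $(x^*,\ldots,x^*)$ is an equilibrium. Its loop gain is $n^k$, where $n:=|h'(x^*)|$.

The elasticity of $h$ is in general not largest at $x^*$, so the part metric does not give the exact stability region. The remedy is to move the vertex of the cone, that is, to use an affine weight. The slope of this weight is chosen to match the second derivative of $h$ at $x^*$. A similar matching, with M\"obius maps, is used in~\cite{LTT}.

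Dividing all the variables by $x^*$, we may assume that $x^*=1$ and
\begin{equation}\label{eq:hnorm}
h(x)=1-\lambda+\frac{\lambda}{1-s+s\,x^p}\,,\qquad \lambda\in(0,1]\,,\quad s\in(0,1)\,.
\end{equation}
Then $n=\lambda\,p\,s$, and the range of $h$ on $(0,\infty)$ is $J:=\big(1-\lambda,\,1+\lambda s/(1-s)\big)$.

\begin{lem}\label{lem:weight}
Let $h$ be given by~\eqref{eq:hnorm}, and put
\[
b:=\frac{2ps+1-p}{1+n}\,,\qquad w(x):=1+b\,(x-1)\,.
\]
Then $w>0$ on $J$, and $w(x)\,|h'(x)|\le n\,w(h(x))$ for all $x>0$, with equality only for $x=1$.
\end{lem}
\begin{proof}
Put $u:=1-p\,(1-s)<1$ and $c:=b\,\lambda$. Then $b\,(1+n)=u+ps$ and $c\,p\,s=b\,n$, whence
\begin{equation}\label{eq:c}
(1-c)\,p\,s=b-u=\frac{ps\,(1-u\lambda)}{1+n}>0\,.
\end{equation}
Also $b<1+ps$: this is clear if $b\le0$, and otherwise $b\le u+ps$. By~\eqref{eq:c}, the values of $w$ at the endpoints of $J$ are
\[
1-c>0\qquad\text{and}\qquad\frac{1-(1-c)\,s}{1-s}=\frac{1+ps-b}{p\,(1-s)}>0\,.
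\]
Hence $w>0$ on $J$.

Now let $t:=x^p-1>-1$ and $D:=1+s\,t$. Then $|h'(x)|=n\,x^{p-1}/D^2$ and $w(h(x))=1+c\,(1/D-1)$. So we must show that
\[
Q:=D^2-c\,D\,(D-1)-(1-b)\,x^{p-1}-b\,x^p
\]
is positive for $t\ne0$; it vanishes for $t=0$. From~\eqref{eq:c} we get $(2-c)\,s=(p-1+b)/p$. Expanding $D$, and writing $\theta:=1-1/p\in[0,1)$, we obtain
\[
Q=(1-b)\,R+(1-c)\,s^2\,t^2\,,\qquad R:=1+\theta\,t-(1+t)^\theta\,.
\]
We have $0\le R\le t^2/p$. The lower bound is the concavity of $(1+t)^\theta$. The upper bound follows from
\[
(1+t)^\theta=\frac{1+t}{(1+t)^{1/p}}\ge\frac{1+t}{1+t/p}\ge(1+t)\Big(1-\frac tp\Big)=1+\theta\,t-\frac{t^2}{p}\,.
\]
If $b\le1$, then $Q\ge(1-c)\,s^2t^2$. If $b>1$, then~\eqref{eq:c} gives
\[
Q\ge\frac{t^2}{p}\,\big(s\,(b-u)-(b-1)\big)=\frac{t^2}{p}\,(1-s)\,(1+ps-b)\,.
\]
In both cases $Q>0$ for $t\ne0$.
\end{proof}

\begin{thm}\label{thm:localglobal}
Consider system~\eqref{eq:ring}.
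\begin{itemize}[leftmargin=20pt,itemsep=2pt]
\item[\rm(i)] If $n^k\le\sec^m(\pi/m)$, the equilibrium is globally asymptotically stable for every choice of the rates.
\item[\rm(ii)] If $a_1=\cdots=a_m$, the equilibrium is globally asymptotically stable if and only if the linearization has no eigenvalue with positive real part.
\end{itemize}
\end{thm}
\begin{proof}
(i) We use the normalization~\eqref{eq:hnorm}. By Lemma~\ref{lem:bounded}, the $\omega$-limit set $K$ of a positive solution is a nonempty compact invariant subset of $(0,\infty)^m$. Every solution in $K$ satisfies
\[
x_j(t)=\int_0^\infty a_j\,e^{-a_jr}\,h_j\big(x_{j-1}(t-r)\big)\,dr\,,\qquad t\in\R\,.
\]
Thus $x_j$ takes values in $J$ if $h_j=h$. The same holds if $h_j$ is the identity and $x_{j-1}$ takes values in $J$. Consequently $K\subset J^m$.

We apply Theorem~\ref{thm:main} with $I=J^m$ and with all the weights equal to the function $w$ of Lemma~\ref{lem:weight}. Since $w$ is affine, $F_j(x,y)=a_j\,(h_j(x)-y)$ satisfies
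\[
w'(y)\,F_j(x,y)-w(y)\,\partial_2F_j(x,y)=a_j\,w(h_j(x))\,.
\]
So~\ref{G} reads $w(x)\,|h_j'(x)|\le n_j\,w(h_j(x))$. It holds with $n_j=1$ when $h_j$ is the identity. By Lemma~\ref{lem:weight} it holds with $n_j=n$ when $h_j=h$, and these stages are strict. The product of the gains is $n^k\le S_m$. Therefore $K$ reduces to the equilibrium, which is stable.

(ii) By Lemma~\ref{lem:secant}(ii), there is an eigenvalue with positive real part exactly when $n^k>S_m$. In that case the equilibrium is unstable, and otherwise (i) applies.
\end{proof}

For the Goodwin model the result takes the following explicit form.

\begin{cor}\label{cor:goodwin}
Consider~\eqref{eq:goodwin} with $h(x)=\alpha/(1+x^p)$, where $\alpha>0$ and $p\ge1$. Its positive equilibrium is globally asymptotically stable if $p\le S_m$, and also if
\begin{equation}\label{eq:explicit}
p>S_m\qquad\text{and}\qquad\frac{\alpha}{a_1\cdots a_m}\le\frac{p}{p-S_m}\left(\frac{S_m}{p-S_m}\right)^{1/p}.
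\end{equation}
If $a_1=\cdots=a_m$, it is unstable in all the remaining cases.
\end{cor}
\begin{proof}
The variables $x_j/(a_{j+1}\cdots a_m)$ satisfy~\eqref{eq:ring} with $k=1$, $\alpha_0=0$, and $\alpha$ replaced by $B:=\alpha/(a_1\cdots a_m)$. Then $x^*\,(1+(x^*)^p)=B$ and $n=p\,(x^*)^p/(1+(x^*)^p)$. Hence $n\le S_m$ always holds when $p\le S_m$. When $p>S_m$ it holds exactly if $(x^*)^p\le S_m/(p-S_m)$, which is~\eqref{eq:explicit}. Now apply Theorem~\ref{thm:localglobal}.
\end{proof}

In particular, for $m=3$ and $1\le p\le 8$ every positive solution of the Goodwin model converges to the equilibrium, whatever the production and degradation rates are.

The repressilator of Elowitz and Leibler~\cite{EL} is system~\eqref{eq:ring} with $m=6$ and $k=3$. Since $S_6=(4/3)^3$, its equilibrium is globally asymptotically stable whenever $n\le4/3$. This condition is also necessary when messenger RNA and proteins decay at the same rate. For the ring with one variable for each of an odd number $m$ of genes, the corresponding condition is $n\le\sec(\pi/m)$.

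\end{document}
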